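\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mydef}[theorem]{Definition}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\F{\mathcal{F}}

\title{The McKean-Vlasov process of the parabolic-parabolic Keller-Segel
model in the plane: A short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
\textbf{Abstract:} Toma\v{s}evi\'c proved that the McKean-Vlasov process
attached to the planar parabolic-parabolic Keller-Segel system exists globally
in time under an explicit smallness condition. We give a short proof of this
theorem, under a weaker condition and for any initial law. It rests on one
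observation: a drift bounded by $s^{-1/2}$ has energy at most $\log 2$ on every
interval $[t/2,t]$. Girsanov's theorem on that interval gives all the required
density estimates at once, without any use of the PDE. We also recover the
accompanying uniqueness theorems, with no smallness condition.\\
\textbf{Key words:} Keller-Segel system; Non-linear martingale problem with
memory; Girsanov's theorem.\\
\textbf{Classification:} 60H30, 60H10.

\section{Introduction}
In the plane, the parabolic-parabolic Keller-Segel system for a cell density
$\rho$ and a chemical concentration $c$ is
\begin{equation}
\label{KS}
\begin{cases}
\partial_t\rho=\frac12\Delta\rho-\chi\nabla\cdot(\rho\nabla c),
 & t>0,\ x\in\R^2,\\
\partial_t c=\frac12\Delta c-\lambda c+\rho, & t>0,\ x\in\R^2,
\end{cases}
\end{equation}
with initial data $(\rho_0,c_0)$, sensitivity $\chi>0$ and decay rate
$\lambda\geq0$. The total mass of $\rho_0$ is normalized to one.

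Talay and Toma\v{s}evi\'c \cite{TT} interpreted $\rho_t$ as the law at time $t$
of a diffusion whose drift depends, through a singular kernel, on all its
earlier marginals. They constructed this process in dimension one. In dimension
two it was constructed by Toma\v{s}evi\'c \cite[Thm.~2.3]{T}, together with
bounds of heat kernel type on all the $L^r$-norms of its marginals,
$1<r<\infty$. This is the theorem that we reprove.

The proof in \cite{T} regularizes the kernel and solves the regularized
equation by a fixed point in Wasserstein distance. It then studies the mild
equation for the marginals in several stages: a bound depending on the
regularization, a quadratic inequality for one $L^q$-norm closed by a
continuity argument, and an extension to the other exponents. Toma\v{s}evi\'c
and Woessner \cite{TW} use the same regularization strategy in higher
dimension. Fournier and Toma\v{s}evi\'c \cite{FT1,FT2} obtain the process for
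small $\chi$ as a limit of particle systems. That is a harder problem, and
their notion of solution does not include the $L^r$-bounds. One could also
start from the solutions to \eqref{KS} obtained by contraction in
\cite{CEM,H}. One then needs their positivity, the bounds for all $r$, and a
superposition principle \cite{Tre} to produce a process.

Our argument stays at the level of the process. The natural size of the drift
is $t^{-1/2}$. This is not square integrable at $0$, and \cite{T} expresses
doubt that Girsanov techniques apply. But to bound the density at time $t$, it
is enough to remove the drift on $[t/2,t]$, and the cost of doing so does not
depend on $t$. Hence a drift bounded by $t^{-1/2}$ gives the density bounds for
every $r$. By H\"older's inequality, the bound for $r=3$ gives back a drift
bounded by $t^{-1/2}$ when $\chi$ is small. After delaying the interaction,
these two implications become an induction, and it remains to let the delay
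tend to zero. The construction needs no mild equation, no continuity argument,
no bootstrap in $r$, and no theory of regularized McKean-Vlasov equations.

The tools are classical. Controlling the drift and the density by each other is
the strategy of \cite{TT}, where the drift is bounded. Girsanov's theorem is
combined with H\"older's inequality in, for instance, Krylov and R\"ockner
\cite{KR}, and restarting at time $t/2$ is a common device in parabolic
estimates. The delay is the Tonelli-Carath\'eodory approximation; see
\cite{BM} for SDEs, and \cite{HRZ} for a related stepwise construction with
density dependent drift. Our contribution is to combine them so that they
handle the critical singularity of the present problem.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:est} proves
the two estimates and Section~\ref{sec:ex} the existence results. Uniqueness,
which is not used for existence, is treated in Section~\ref{sec:uniq}. The
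Appendix checks that the condition of \cite{T} implies ours.

Throughout, $\|\cdot\|_r$ is the norm of $L^r(\R^2)$, $r'$ is the exponent
conjugate to $r$, and vectors carry the Euclidean norm. The subscript in $C_K$
means compact support. The letter $C$ stands for a constant that may change
from line to line.

\section{Main results}
\label{sec:main}
Fix $T>0$, $\lambda\geq0$, $\chi>0$ and $c_0\in H^1(\R^2)$. Set
$$g_t(x):=\frac{1}{2\pi t}e^{-\frac{|x|^2}{2t}},\qquad K_t:=\nabla g_t,\qquad
b_0(t,\cdot):=\chi e^{-\lambda t}\,g_t\ast\nabla c_0,$$
and, for a family $p=(p_s)_{0<s\leq T}$ of probability densities,
\begin{equation}
\label{drift}
b(t,x;p):=b_0(t,x)+\chi\int_0^t e^{-\lambda(t-s)}(K_{t-s}\ast p_s)(x)\,ds.
\end{equation}
The McKean-Vlasov equation is $dX_t=dW_t+b(t,X_t;p)\,dt$, where $W$ is a planar
Brownian motion, $X_0\sim\rho_0$ and $p_s$ is the density of $X_s$. As in
\cite{T}, it is understood as a non-linear martingale problem
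(NLMP).\footnote{The factor $e^{-\lambda(t-s)}$ of \eqref{drift} appears in the
SDE and in the existence proof of \cite{T}, but not in \cite[Def.~2.1]{T}. For
the NLMP we only use that it lies in $[0,1]$, so both readings are covered.}

\begin{mydef}
\label{defMP}
A probability measure $\Q$ on $C([0,T];\R^2)$, with canonical process $w$, is
a solution to $(MP)$ if:
\begin{enumerate}[(i)]
\item $w_0$ has law $\rho_0$.
\item For $0<t\leq T$, $w_t$ has a density $p_t$, and
$\sup_{0<t\leq T}t^{1-\frac1r}\|p_t\|_r<\infty$ for all $1<r<\infty$.
\item For all $f\in C_K^2(\R^2)$, the following process is a $\Q$-martingale in
the canonical filtration:
$$M_t(w):=f(w_t)-f(w_0)-\int_0^t\Big[\frac12\Delta f(w_u)
+\nabla f(w_u)\cdot b(u,w_u;p)\Big]du.$$
\end{enumerate}
\end{mydef}

We keep the constants of \cite{T}, namely
$$C_1(r):=\|\partial_1g_1\|_r,\qquad C_2(r):=\|g_1\|_r,\qquad
\beta(a,b):=\int_0^1u^{-a}(1-u)^{-b}\,du,$$
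and we put $D:=2\pi^{-2/3}\,C_1(\tfrac32)\,\beta(\tfrac23,\tfrac56)\approx2.4$.

\begin{theorem}
\label{th:main}
Let $\rho_0$ be a probability measure on $\R^2$ and assume that
\begin{equation}
\label{cond}
\chi\Big(\frac{\|\nabla c_0\|_2}{\sqrt{4\pi}}+D\Big)\leq1.
\end{equation}
Then $(MP)$ has a solution such that, for $0<t\leq T$ and $1<r<\infty$,
\begin{equation}
\label{dens}
\|p_t\|_r\leq\frac{2^{(r-1)/2}}{(\pi t)^{1-1/r}}.
\end{equation}
Condition \eqref{cond} holds in particular if, for some $q\in(2,4)$,
\begin{equation}
\label{condT}
A\chi\|\nabla c_0\|_2+B\sqrt\chi<1,
\end{equation}
where, with $\beta_q:=\beta(\frac32-\frac2q,\frac32-\frac1{q'})$,
$$A=C_1(q')\,C_2\big(\tfrac{2q}{q+2}\big)\,\beta_q,\qquad
B=2\sqrt{C_2(q)\,C_1(q')\,C_1(1)\,\beta_q\,
\beta\big(1-\tfrac1q,\tfrac12\big)}.$$
\end{theorem}

Theorem 2.3 of \cite{T} is the existence statement under \eqref{condT} when
$\rho_0$ is a density. As there, the density bounds do not depend on $T$.

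For the PDE we also take the notion of solution from \cite{T}. If $F$ is a
vector field, $K_t\ast F$ stands for $\sum_{i=1}^2\partial_ig_t\ast F^i$.

\begin{mydef}
\label{defKS}
A pair $(\rho,c)$ is a solution to \eqref{KS} on $[0,T]$ if each $\rho_t$ is a
probability density, $\sup_{0<t\leq T}t^{1-\frac1r}\|\rho_t\|_r<\infty$ for all
$1<r<\infty$, and for $0<t\leq T$, as distributions on $\R^2$,
\begin{align}
\rho_t&=g_t\ast\rho_0-\chi\int_0^tK_{t-s}\ast(\rho_s\nabla c_s)\,ds,
\label{mild}\\
c_t&=e^{-\lambda t}g_t\ast c_0+\int_0^te^{-\lambda(t-s)}g_{t-s}\ast\rho_s\,ds.
\label{mildc}
\end{align}
\end{mydef}

\begin{theorem}
\label{th:KS}
Let $\rho_0$ be a probability density. The marginals of any solution to $(MP)$,
with $c$ given by \eqref{mildc}, solve \eqref{KS}. In particular, under
\eqref{cond} the system has a solution on $[0,T]$ for every $T$.
\end{theorem}

Like \eqref{condT}, Condition \eqref{cond} is a smallness condition. It does
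not reach the range $\chi<2\pi$, in which Calvez and Corrias \cite{CC} solve
the PDE under further assumptions on the data.

\begin{theorem}
\label{th:uniq}
Let $\rho_0$ be a probability density. For any $\chi>0$, the system \eqref{KS}
has at most one solution on $[0,T]$, and so does $(MP)$.
\end{theorem}

The last two theorems contain \cite[Thms.~2.5--2.7]{T}, without the additional
condition on $\chi$ imposed there for uniqueness. For the PDE, uniqueness
without smallness is known in closely related classes; see Carrapatoso and
Mischler \cite{CM} and Hosono \cite{H}. We include a proof for the class of
Definition~\ref{defKS}.

\section{Density and drift estimates}
\label{sec:est}
\subsection{Preliminaries}
By scaling and rotation invariance, for $t>0$, $1\leq r\leq\infty$, any unit
vector $v$ and $a,b<1$,
\begin{equation}
\label{scal}
\|g_t\|_r=\frac{C_2(r)}{t^{1-\frac1r}},\qquad
\|v\cdot K_t\|_r=\frac{C_1(r)}{t^{\frac32-\frac1r}},\qquad
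\int_0^t\frac{ds}{s^a(t-s)^b}=\frac{\beta(a,b)}{t^{a+b-1}}.
\end{equation}
Gaussian integration gives $C_2(2)=(4\pi)^{-1/2}$, $C_1(1)=(2/\pi)^{1/2}$ and
$C_1(2)=(8\pi)^{-1/2}$.

\subsection{From the drift to the density}
\begin{lemma}
\label{lem:dens}
Let $t>0$, let $W$ be a planar $(\F_s)$-Brownian motion and let $X_0$ be
$\F_0$-measurable. Let $X_u=X_0+W_u+\int_0^ua_s\,ds$ for $u\leq t$, where $a$
is progressively measurable and $|a_s|\leq s^{-1/2}$. Then, for $1<r<\infty$
and $f\in C_K(\R^2)$,
\begin{equation}
\label{dual}
\E|f(X_t)|\leq2^{(r-1)/2}\,(\pi t)^{-1/r'}\,\|f\|_{r'}.
\end{equation}
Consequently, $X_t$ has a density that satisfies \eqref{dens}.
\end{lemma}

\begin{proof}
Set
$$L:=\int_{t/2}^ta_s\cdot dW_s,\qquad V:=\int_{t/2}^t|a_s|^2\,ds\leq\log2,
\qquad Z:=e^{-L-V/2}.$$
Since $V$ is bounded, Novikov's criterion gives
$\E\,e^{\gamma L-\gamma^2V/2}=1$ for all $\gamma\in\R$. By Girsanov's theorem,
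under the probability $Z\,d\P$ the increment $X_t-X_{t/2}$ has density
$g_{t/2}$ and is independent of $\F_{t/2}$. Under this probability, $X_t$
therefore has a density bounded by $\|g_{t/2}\|_\infty=(\pi t)^{-1}$. By
H\"older's inequality,
$$\E|f(X_t)|\leq\E\big[Z|f(X_t)|^{r'}\big]^{1/r'}\,\E\big[Z^{1-r}\big]^{1/r}
\leq(\pi t)^{-1/r'}\|f\|_{r'}\,\E\big[Z^{1-r}\big]^{1/r}.$$
Moreover,
$$\E\big[Z^{1-r}\big]
=\E\Big[e^{(r-1)L-(r-1)^2V/2}\;e^{r(r-1)V/2}\Big]\leq2^{r(r-1)/2}.$$
This proves \eqref{dual}. The last claim follows because $L^r$ is the dual of
$L^{r'}$.
\end{proof}

\subsection{From the density to the drift}
\begin{lemma}
\label{lem:drift}
Let $0<\tau\leq t$ and assume that $\|p_s\|_3\leq Ns^{-2/3}$ for $0<s<\tau$.
Then, for $x\in\R^2$,
\begin{gather}
|(K_{t-s}\ast p_s)(x)|\leq\frac{NC_1(\frac32)}{s^{2/3}(t-s)^{5/6}},
\qquad0<s<\tau,\label{dom}\\
|b_0(t,x)|+\chi\int_0^\tau|(K_{t-s}\ast p_s)(x)|\,ds\leq
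\frac{\chi}{\sqrt t}\Big(\frac{\|\nabla c_0\|_2}{\sqrt{4\pi}}
+NC_1(\tfrac32)\beta(\tfrac23,\tfrac56)\Big).\label{driftbound}
\end{gather}
\end{lemma}

\begin{proof}
H\"older's inequality gives
$|v\cdot(K_{t-s}\ast p_s)(x)|\leq\|v\cdot K_{t-s}\|_{3/2}\|p_s\|_3$ for every
unit vector $v$, and $|b_0(t,x)|\leq\chi\|g_t\|_2\|\nabla c_0\|_2$. Now apply
\eqref{scal}.
\end{proof}

For $r=3$, the bound \eqref{dens} is the hypothesis of this lemma with
$N=2\pi^{-2/3}$. For that $N$, Condition \eqref{cond} says exactly that the
right-hand side of \eqref{driftbound} is at most $t^{-1/2}$.

\section{Existence for the NLMP and the PDE}
\label{sec:ex}
\subsection{The martingale problem}
\begin{proof}[Proof of Theorem \ref{th:main}]
The implication from \eqref{condT} to \eqref{cond} is Lemma~\ref{lem:const}.
Assume \eqref{cond}.

\medskip\noindent\textbf{Step 1: The delayed equation.}
Take $X_0\sim\rho_0$ and an independent Brownian motion $W$. For $n\geq1$ and
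$h:=T/n$, consider
\begin{equation}
\label{delay}
\begin{cases}
\displaystyle X^n_t=X_0+W_t+\int_0^tb^n(s,X^n_s)\,ds,\\[8pt]
\displaystyle b^n(t,x)=\mathbf 1_{\{t>h\}}\Big(b_0(t,x)
+\chi\int_0^{t-h}e^{-\lambda(t-s)}\,\E\big[K_{t-s}(x-X^n_s)\big]ds\Big).
\end{cases}
\end{equation}
We show by induction on $k\leq n$ that \eqref{delay} has a solution on $[0,kh]$
with
\begin{equation}
\label{inv}
|b^n(t,x)|\leq t^{-1/2}.
\end{equation}
For $k=1$ the drift is zero. Suppose the claim holds for some $k<n$. By
Lemma~\ref{lem:dens}, the variables $X^n_s$, $0<s\leq kh$, have densities
satisfying \eqref{dens}. Their laws determine $b^n$ on $(kh,(k+1)h]$, and
Lemma~\ref{lem:drift} with $\tau=t-h$ gives \eqref{inv} there. This drift is
Lipschitz in $x$, uniformly in $t$, because $\|\nabla g_u\|_2$ and
$\|\nabla K_u\|_\infty$ are bounded for $u\geq h$. Solving an ordinary SDE with
bounded Lipschitz drift extends $X^n$ to $[0,(k+1)h]$ and completes the
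induction.

\medskip\noindent\textbf{Step 2: Compactness.}
By \eqref{inv}, the path $X^n-X_0-W$ starts at $0$ and its increment between
$s$ and $t$ is at most $2|t-s|^{1/2}$. It thus lies in a fixed compact subset
of $C([0,T];\R^2)$, and the laws of the $X^n$ are tight. By the theorems of
Prokhorov and Skorokhod, after extracting a subsequence and changing the
probability space, we may assume that $X^n\to X$ uniformly on $[0,T]$, almost
surely. The law $\Q$ of $X$ satisfies (i). Inequality \eqref{dual} passes from
$X^n_t$ to $X_t$, so $X_t$ has a density $p_t$ satisfying \eqref{dens}. This
gives (ii).

\medskip\noindent\textbf{Step 3: The limit.}
Let $t>0$ and $x_n\to x$. For $0<s<t$ the kernel $K_{t-s}$ is bounded and
continuous, so
$$\E\big[K_{t-s}(x_n-X^n_s)\big]\to\E\big[K_{t-s}(x-X_s)\big]
=(K_{t-s}\ast p_s)(x).$$
By \eqref{dom}, these terms are dominated by an integrable function of $s$.
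Since $b_0(t,\cdot)$ is continuous, we get $b^n(t,x_n)\to b(t,x;p)$. In
particular, almost surely, $b^n(t,X^n_t)\to b(t,X_t;p)$ for all $t\in(0,T]$.

Let $f\in C^2_K(\R^2)$ and define $M^n$ as $M$, with $b^n$ in place of $b$. By
\eqref{inv} and dominated convergence, the variables $M^n_t(X^n)$ are uniformly
bounded and converge almost surely to $M_t(X)$. For $s\leq t$ and $\Phi$
bounded and continuous on $C([0,s];\R^2)$, It\^o's formula gives
$$\E\big[\big(M^n_t(X^n)-M^n_s(X^n)\big)\,\Phi(X^n|_{[0,s]})\big]=0.$$
Letting $n\to\infty$ proves (iii).
\end{proof}

\subsection{The Keller-Segel system}
Let $\rho$ be any family of densities with the bounds of
Definition~\ref{defKS}, and define $c$ by \eqref{mildc}. The integral there
converges at every point, since
$\|g_{t-s}\|_2\|\rho_s\|_2\leq C(t-s)^{-1/2}s^{-1/2}$. By \eqref{dom} it may be
differentiated under the integral sign. With \eqref{driftbound}, this gives
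\begin{equation}
\label{gradc}
b_t:=b(t,\cdot;\rho)=\chi\nabla c_t,\qquad\|b_t\|_\infty\leq Ct^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:KS}]
Let $\Q$ solve $(MP)$ and call its marginal densities $\rho_t$. By (iii),
localization and L\'evy's characterization (see \cite[Sec.~5.4]{KS}),
\begin{equation}
\label{BM}
w_t-w_0-\int_0^tb_s(w_s)\,ds\quad\text{is a $\Q$-Brownian motion.}
\end{equation}
For $f\in C_K^\infty(\R^2)$, It\^o's formula for
$s\mapsto(g_{t-s}\ast f)(w_s)$ yields
$$\int f\rho_t\,dx=\int(g_t\ast f)\rho_0\,dx
+\int_0^t\!\!\int(K_{t-s}\ast f)\cdot b_s\,\rho_s\,dx\,ds.$$
As $g_t$ is even and $K_{t-s}$ is odd, this is \eqref{mild} tested against $f$.
\end{proof}

\section{Uniqueness for the PDE and the NLMP}
\label{sec:uniq}
\subsection{The Keller-Segel system}
We follow the scheme of Brezis \cite{B}, also used in \cite{CM}: the scale
invariant norms of any solution vanish as $t\to0$, and this replaces smallness
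of the data. By \eqref{gradc} and \eqref{scal}, the integral in \eqref{mild}
converges absolutely in $L^1$ and in $L^{3/2}$. We will use two cases of
Young's inequality:
\begin{equation}
\label{young}
\|K_t\ast\varphi\|_3\leq Ct^{-5/6}\|\varphi\|_{3/2},\qquad
\|K_t\ast F\|_{3/2}\leq Ct^{-5/6}\|F\|_1.
\end{equation}

\begin{lemma}
\label{lem:vanish}
Let $\rho_0$ be a probability density and let $(\rho,c)$ solve \eqref{KS}. Then
$t^{1/3}\|\rho_t\|_{3/2}$ and $t^{1/6}\|b_t\|_3$ are bounded on $(0,T]$ and
tend to $0$ as $t\to0$.
\end{lemma}

\begin{proof}
We have $t\|g_t\ast\varphi\|_\infty\leq C\|\varphi\|_1$ and
$t^{1/6}\|g_t\ast\varphi\|_3\leq C\|\varphi\|_2$. Both left-hand sides vanish
as $t\to0$ when $\varphi\in C_K(\R^2)$. By density,
\begin{equation}
\label{lin}
t\|g_t\ast\rho_0\|_\infty\to0\quad\text{and}\quad
t^{1/6}\|b_0(t,\cdot)\|_3\to0\qquad\text{as }t\to0.
\end{equation}
Let $t\leq1\wedge T$ and $\eta:=\sqrt t$. Convolve \eqref{mild} at time
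$s\leq t$ with $g_\eta$. Since $\|K_u\|_\infty\leq C\eta^{-3/2}$ for
$u\geq\eta$ and $\int_0^t\|b_u\rho_u\|_1\,du\leq C\sqrt t$, we obtain
$$m(t):=\sup_{s\leq t}\eta\|g_\eta\ast\rho_s\|_\infty
\leq\eta\|g_\eta\ast\rho_0\|_\infty+Ct^{1/4}\to0\qquad\text{as }t\to0.$$
Fix $\theta\in(0,\frac12)$ and set $s:=(1-\theta)t$. By the semigroup property,
$$\rho_t=g_{\theta t}\ast\rho_s-\int_s^tK_{t-u}\ast(b_u\rho_u)\,du.$$
Since $\theta t\,g_{\theta t}\leq\eta\,g_\eta$, the probability density
$g_{\theta t}\ast\rho_s$ is bounded by $m(t)/(\theta t)$. Its $L^{3/2}$-norm is
at most the cube root of this bound. Hence
$$t^{1/3}\|\rho_t\|_{3/2}\leq\Big(\frac{m(t)}\theta\Big)^{1/3}
+Ct^{1/3}\int_s^t\frac{du}{(t-u)^{1/2}u^{5/6}}
\leq\Big(\frac{m(t)}\theta\Big)^{1/3}+C\sqrt\theta,$$
with $C$ independent of $\theta$. Letting $t\to0$ and then $\theta\to0$ gives
the limit for $\rho$; the bound for $\rho$ is part of Definition~\ref{defKS}.
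The claims for $b$ follow from \eqref{lin}, \eqref{scal} and
\[\|b_t\|_3\leq\|b_0(t,\cdot)\|_3+C\int_0^t(t-s)^{-5/6}\|\rho_s\|_{3/2}\,ds.
\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq} for \eqref{KS}]
Let $\rho,\tilde\rho$ be two solutions, with drifts $b,\tilde b$. Put
$\delta(0):=0$ and
$\delta(t):=\sup_{0<s\leq t}s^{1/3}\|\rho_s-\tilde\rho_s\|_{3/2}<\infty$. By
\eqref{young}, $\|b_s-\tilde b_s\|_3\leq Cs^{-1/6}\delta(s)$. Therefore
$$\|b_s\rho_s-\tilde b_s\tilde\rho_s\|_1
\leq\|b_s\|_3\|\rho_s-\tilde\rho_s\|_{3/2}
+\|b_s-\tilde b_s\|_3\|\tilde\rho_s\|_{3/2}
\leq\omega(s)s^{-1/2}\delta(s),$$
where, by Lemma~\ref{lem:vanish}, $\omega$ is bounded and $\omega(0+)=0$. Let
$\tau:=\sup\{t\in[0,T]:\delta(t)=0\}$. By \eqref{mild} and \eqref{young},
$\rho_t=\tilde\rho_t$ for $t\leq\tau$, while for $t>\tau$
$$t^{1/3}\|\rho_t-\tilde\rho_t\|_{3/2}\leq I(t)\,\delta(t),\qquad
I(t):=Ct^{1/3}\int_\tau^t\frac{\omega(s)\,ds}{(t-s)^{5/6}s^{1/2}}.$$
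Suppose $\tau<T$. Then $I(t)\to0$ as $t\downarrow\tau$. Indeed,
$I(t)\leq C\sup_{s\leq t}\omega(s)$ if $\tau=0$, and
$I(t)=O((t-\tau)^{1/6})$ if $\tau>0$. So $\delta(t)\leq\delta(t)/2$ for some
$t>\tau$, which contradicts the definition of $\tau$. Thus $\rho=\tilde\rho$,
and $c=\tilde c$ by \eqref{mildc}.
\end{proof}

\subsection{The martingale problem}
\begin{proof}[Proof of Theorem \ref{th:uniq} for $(MP)$]
By Theorem~\ref{th:KS} and the preceding proof, two solutions to $(MP)$ have
the same marginals, hence the same drift $b$. By \eqref{gradc}, $b$ is bounded
on $[\varepsilon,T]\times\R^2$ for each $\varepsilon>0$. An SDE with unit
diffusion and bounded Borel drift has at most one solution in law for a given
initial distribution (a consequence of Girsanov's theorem,
\cite[Prop.~5.3.10]{KS}). In view of \eqref{BM}, the two solutions give the
same law to $(w_t)_{\varepsilon\leq t\leq T}$. Since $\varepsilon$ is arbitrary
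and paths are continuous, they coincide.
\end{proof}

\section{Appendix}
\begin{lemma}
\label{lem:const}
For every $q\in(2,4)$ one has $A>(4\pi)^{-1/2}$ and $B^2>D$. Consequently,
\eqref{condT} implies \eqref{cond}.
\end{lemma}

\begin{proof}
For $a,b\in(0,1)$,
$$\max\Big(\frac1{1-a},\frac1{1-b}\Big)\leq\beta(a,b)
\leq\frac1{1-a}+\frac1{1-b},$$
where the upper bound comes from $1\leq u^a+(1-u)^b$. One of the numbers
$\frac2q-\frac12$ and $\frac12-\frac1q$ is at most $\frac16$, so
$\beta_q\geq6$. Also
$\beta(1-\frac1q,\frac12)\geq\beta(\frac12,\frac12)=\pi$. The inequalities of
Young and H\"older give
$$C_1(q')\,C_2\big(\tfrac{2q}{q+2}\big)\geq\|\partial_1g_1\ast g_1\|_2
=\|\partial_1g_2\|_2=\frac1{2\sqrt{8\pi}},\qquad
C_2(q)\,C_1(q')\geq\int g_1|\partial_1g_1|\,dx=\frac1{4\pi^{3/2}}.$$
Hence $A\geq3/\sqrt{8\pi}>(4\pi)^{-1/2}$ and $B^2\geq6\sqrt2/\pi$.

On the other hand, $\beta(\frac23,\frac56)\leq9$, and H\"older's inequality
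gives
$C_1(\frac32)\leq C_1(1)^{1/3}C_1(2)^{2/3}=(2/\pi)^{1/6}(8\pi)^{-1/3}$. Since
$2/\pi<2/3<(8/9)^3$,
$$D\leq\frac9\pi\Big(\frac2\pi\Big)^{1/6}<\frac9\pi\Big(\frac89\Big)^{1/2}
=\frac{6\sqrt2}\pi\leq B^2.$$
Finally, \eqref{condT} forces $B\sqrt\chi<1$, so that
$D\chi<B^2\chi<B\sqrt\chi$. The left-hand side of \eqref{cond} is therefore
smaller than that of \eqref{condT}.
\end{proof}

\end{document}
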